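\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern,microtype}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\as}{\text{a.s.}}
\newcommand{\op}{\mathrm{op}}
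\newcommand{\law}{\xrightarrow[n\to\infty]{\ \mathcal L\ }}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\enspace}
\DeclareMathOperator{\Simpl}{Simpl}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}
\title{A short proof of the limit theorems\\ for recursive simplex medians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Godichon-Baggioni and Sall\'e recently obtained almost sure convergence rates and central limit theorems for a sliding-window stochastic gradient estimator of the Oja median and the other simplex medians, and for its average. We give a short, self-contained proof of their theorem, with unchanged assumptions and conclusions. The geometry is reduced to one negative moment of the height of a random simplex, which we bound by integrating over one vertex at a time, in the same way for every simplex dimension. Consistency, the almost sure rate and the linearization of the iterates then come from a single deterministic argument. The proof needs no integral geometry, no preliminary consistency theorem and no limit theorem for triangular arrays.
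\end{abstract}

\section{Introduction}\label{sec:introduction}

A multivariate median can be defined as the point that minimizes the expected volume of the simplex it forms with $\ell$ independent observations in $\R^d$. One observation gives the spatial median, and $d$ observations give the affine-equivariant median of \citet{Oja1983}. The whole family $1\leq\ell\leq d$ is studied by \citet{DP2022}. Its empirical objective functions have $\binom n\ell$ terms, which makes recursive estimation attractive for large samples.

For the spatial median, \citet{CCZ2013} combine the stochastic approximation method of \citet{RM1951} with the averaging of \citet{Ruppert1988} and \citet{PJ1992}. For general $\ell$, \citet{GS2026} propose to take a gradient step at each new observation, using the $\ell$ most recent ones. Their main result, Theorem~3.2 of that paper, gives almost sure rates and asymptotic normality for the iterates and for their average. Two difficulties arise together. The current iterate depends on the window at which the gradient is evaluated, and this gradient is discontinuous. For the Oja median, it jumps across a random hyperplane.

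The original proof, which is the only one we know, shows that a displacement of size $t$ changes the gradient by $O(t)$ in expectation. This bound rests on the affine Blaschke--Petkantschin formula and on separate arguments for $\ell<d$ and $\ell=d$. Consistency is established beforehand as a theorem of its own. The behaviour of the iterates is then obtained from a law of the iterated logarithm for weighted martingales and from the central limit theorem of \citet{Orey1958} for dependent triangular arrays.

Our proof is based on two observations. First, the step sizes are of order $n^{-\gamma}$ with $\gamma$ strictly larger than $1/2$, so a bound $O(t^\theta)$ with $\theta<1$ close to one is enough. Such a bound follows from a negative moment of order $\theta$ of the height of the simplex. This moment is finite for every $\ell$, whereas the moment of order one may be infinite when $\ell=d$. Second, the gradient noise is dominated by a function of the window alone, wherever the iterate lies. Its weighted sum can therefore be estimated before anything is known about convergence. After this sum is subtracted from the iterate, what remains is a gradient descent with a vanishing perturbation, which can be studied path by path.

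Several ingredients come from earlier work. From \citet{GS2026} we keep the comparison with the iterate computed $\ell$ steps earlier, the product bound on the gradient, the elementary inequality for normalized vectors, the splitting of indices modulo $\ell$, and their version of the averaging argument of \citet{PJ1992}. The separation of an iterate into a weighted noise sum and a remainder is used by \citet{Pelletier1998} and \citet{MP2006}, with convergence taken as a hypothesis. Deducing convergence pathwise from a condition on the noise goes back at least to \citet{KC1978}; \citet{KRV2025} do this with a weighted noise sum, under a contraction condition. Bounding negative moments of volumes through the Gram--Schmidt factorization is a standard device; see \citet[Lemma~3]{KLS2021} and \citet[Proposition~7.2]{PSX2026}, and \citet{Gressman2011} for related estimates. Our exponential bound follows the truncation method of \citet{FN1971} and \citet{Freedman1975}. All these steps are proved below. Apart from elementary probability, we use without proof only the four classical facts stated in Proposition~\ref{prop:classical}.

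Section~\ref{sec:framework} fixes the notation and the assumptions. Section~\ref{sec:results} states the theorem and compares the two proofs. The proof is in Appendix~\ref{sec:proofs}, and the geometric and probabilistic lemmas on which it relies are in Appendices~\ref{sec:geometry} and~\ref{sec:tools}.

\section{Framework}\label{sec:framework}

\noindent\emph{Notation.}\enspace
The symbols $\norm\cdot$, $\norm\cdot_{\op}$ and $\dist$ refer to the Euclidean structure of $\R^d$. Convex hulls, affine spans and $j$-dimensional volumes are denoted by $\Simpl$, $\aff$ and $m_j$. For a vector $a\neq0$ we put $\sgn(a)\coloneqq a/\norm a$, and $\sgn(0)\coloneqq0$.

\subsection{Simplex medians}

Fix integers $d\geq2$ and $1\leq\ell\leq d$. The observations $X_1,X_2,\ldots$ are independent with law $P$ on $\R^d$, and $\bX\coloneqq(X_1,\ldots,X_\ell)$. For $\bx=(x_1,\ldots,x_\ell)\in(\R^d)^\ell$ and $u\in\R^d$, the volume of the simplex with base $\bx$ and apex $u$ is
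\begin{equation}\label{eq:base-height}
 g(\bx;u)\coloneqq m_\ell(\Simpl(\bx,u))=L(\bx)\dist(u,\aff(\bx)),
 \qquad L(\bx)\coloneqq\frac{m_{\ell-1}(\Simpl(\bx))}{\ell},
\end{equation}
with $L\equiv1$ when $\ell=1$. A simplex median is a minimizer of $G(u)\coloneqq\E[g(\bX;u)]$.

Let $\pi_{\bx}(u)$ be the point of $\aff(\bx)$ closest to $u$. The function $g(\bx;\cdot)$ is convex, and
\begin{equation}\label{eq:gradient}
 \nabla_\mu g(\bx;u)\coloneqq L(\bx)\sgn\bigl(u-\pi_{\bx}(u)\bigr)
\end{equation}
is a subgradient at $u$. It is the one selected by \citet{GS2026}.

\subsection{Assumptions on the distribution}

We work under Assumptions~2 and~3 of \citet{GS2026}, which read as follows.

\begin{assumption}\label{ass:density}
For some $\nu>2$ and $C_f<\infty$, the law $P$ admits a Lebesgue density $f$ with $f(x)\leq C_f(1+\norm x)^{-d-\nu}$ on $\R^d$.
\end{assumption}

Moments of $X_1$ of every order $q<\nu$ are then finite. Lemma~\ref{lem:holder} shows that $G$ is finite, convex and continuously differentiable.

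\begin{assumption}\label{ass:taylor}
The minimum of $G$ is attained at a point $\mu^*$ where $G$ has a positive definite Hessian $H$. For some $\alpha\in(0,1]$ and $r_\alpha,C_\alpha\in(0,\infty)$,
\[
 \norm{\nabla G(\mu^*+u)-Hu}\leq C_\alpha\norm u^{1+\alpha}
 \qquad\text{whenever }\norm u\leq r_\alpha.
\]
\end{assumption}

The point $\mu^*$ is then a strict local minimizer of a convex function, so it is the only minimizer.

\section{Recursive estimators and asymptotic results}\label{sec:results}

\subsection{The sliding-window recursion}

Fix $\gamma\in(1/2,1)$. The starting point $\mu_0\in\R^d$ and the constant $c_\gamma>0$ may be random, provided that the pair $(\mu_0,c_\gamma)$ is independent of the observations. Put $\gamma_n\coloneqq c_\gamma n^{-\gamma}$, and let $Z_n\coloneqq(X_{n-\ell+1},\ldots,X_n)$ be the window at time $n\geq\ell$. Starting from $\mu_0=\cdots=\mu_{\ell-1}$, the iterates and their average are
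\begin{equation}\label{eq:recursion}
 \mu_n\coloneqq\mu_{n-1}-\gamma_n\nabla_\mu g(Z_n;\mu_{n-1}),
 \qquad
 \bar\mu_n\coloneqq\frac1{n-\ell+1}\sum_{k=\ell}^n\mu_k,
 \qquad n\geq\ell.
\end{equation}

\subsection{Convergence rates and limit distributions}

For $0\leq j<\ell$, let $\Gamma_j\coloneqq\E\bigl[\nabla_\mu g(Z_\ell;\mu^*)\nabla_\mu g(Z_{\ell+j};\mu^*)^\top\bigr]$, and define
\[
 \Sigma\coloneqq\Gamma_0+\sum_{j=1}^{\ell-1}\bigl(\Gamma_j+\Gamma_j^\top\bigr),
 \qquad
 V_H\coloneqq\int_0^\infty e^{-tH}\Sigma e^{-tH}\,dt.
\]

\begin{theorem}[{\citealp[Theorem~3.2]{GS2026}}]\label{th:main}
Under Assumptions~\ref{ass:density} and~\ref{ass:taylor}, if $\gamma\nu>2$, then
\[
 \norm{\mu_n-\mu^*}^2=O\bigl(n^{-\gamma}\log n\bigr)\quad\as
 \qquad\text{and}\qquad
 \gamma_n^{-1/2}(\mu_n-\mu^*)\law\mathcal N_d(0,V_H).
\]
When moreover $\gamma(1+\alpha)>1$,
\[
 \norm{\bar\mu_n-\mu^*}^2=O\Bigl(\frac{\log\log n}{n}\Bigr)\quad\as
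 \qquad\text{and}\qquad
 \sqrt n(\bar\mu_n-\mu^*)\law\mathcal N_d\bigl(0,H^{-1}\Sigma H^{-1}\bigr).
\]
\end{theorem}

We prove these assertions for each fixed value of $(\mu_0,c_\gamma)$. They therefore also hold conditionally on this pair, or on $c_\gamma$, and no moment of the pair is required.

The proof involves two auxiliary exponents. Since $\gamma\nu>2$, we can take $q\in(2/\gamma,\nu)$, so that $\gamma-1/q>\gamma/2$. Since $\gamma>1/2$, we can then take $\theta\in(0,1)$ close enough to one that
\begin{equation}\label{eq:exponents}
 \theta\Bigl(\gamma-\frac1q\Bigr)\geq\frac\gamma2
 \qquad\text{and}\qquad
 \theta\gamma>\frac12.
\end{equation}
The first inequality makes the effect of the overlap between windows negligible for the iterates, and the second does the same for the average.

\begin{remark}[Laws without a density]
Assumption~\ref{ass:density} enters the proof only through $\E[\norm{X_1}^q]<\infty$ and
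\begin{equation}\label{eq:hyperplane}
 K\coloneqq\sup_{E}\E\bigl[(1+\norm{X_1})^{2+\theta}\dist(X_1,E)^{-\theta}\bigr]<\infty,
\end{equation}
where $E$ ranges over the affine subspaces of dimension at most $d-1$. The theorem thus remains true, for every $\ell\leq d$, if Assumption~\ref{ass:density} and $\gamma\nu>2$ are replaced by these two conditions for one pair $q>0$, $\theta\in(0,1)$ satisfying \eqref{eq:exponents}. Some singular laws satisfy both conditions. An example is the uniform law on a sphere in dimension $d\geq3$, whose one-dimensional projections have a bounded density.
\end{remark}

\subsection{Comparison with the original proof}

Lemmas~\ref{lem:height} and~\ref{lem:holder} below take the place of Appendix~C and Proposition~F.1 of \citet{GS2026}. The integration over the Grassmannian, the distinction between $\ell<d$ and $\ell=d$, and the proof of strict convexity are not needed. Their consistency proof in Appendix~A.1 is replaced by one paragraph of deterministic analysis. The overlap error is estimated only in $L^1$, so the second delay $2\ell-1$ and the interpolation between moments disappear. One exponential moment replaces the law of the iterated logarithm for weighted martingales. Finally, the limit law of $\mu_n$ comes from the central limit theorem for unweighted sums, without a covariance recursion or a Lindeberg condition.

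We only treat the main theorem. The other results of that paper, including consistency under weaker hypotheses and the Lipschitz continuity of $\nabla G$, are neither used nor reproved.

\section*{Conclusion}

The limit theorems for sliding-window simplex medians follow from a H\"older estimate on the gradient, an exponential bound on the weighted noise and a deterministic descent argument. In this approach the Oja median requires no special treatment. It would be interesting to know whether condition~\eqref{eq:hyperplane} can be removed for the averaged estimator over the whole range of step sizes.

\appendix

\section{Proofs for the sliding-window estimators}\label{sec:proofs}

The pair $(\mu_0,c_\gamma)$ is independent of the observations, and the limit laws do not depend on it. By Fubini's theorem and dominated convergence, we may therefore take this pair deterministic. Translating the observations and $\mu_0$ changes only the constant $C_f$, so we also take $\mu^*=0$. The exponents $q$ and $\theta$ are those of \eqref{eq:exponents}. The letter $C$ denotes finite deterministic constants that do not depend on the time indices or on the points of $\R^d$ involved. Constants in almost sure $O(\cdot)$ bounds may be random.

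\subsection{Decomposition of the noise}

Let $\F_k\coloneqq\sigma(X_1,\ldots,X_k)$, and set
\[
 W(\bx)\coloneqq\prod_{i=1}^\ell(1+\norm{x_i}),
 \qquad W_k\coloneqq W(Z_k),
 \qquad \xi_k(u)\coloneqq\nabla_\mu g(Z_k;u)-\nabla G(u).
\]
By \eqref{eq:envelope} and Lemma~\ref{lem:holder}, $\xi_k(u)$ is centered and $\norm{\xi_k(u)}\leq CW_k$ for every $u$. Independence gives $\E[W_\ell^q]<\infty$, hence $\sum_k\Prob[W_k^q>k]<\infty$. By the Borel--Cantelli lemma,
\begin{equation}\label{eq:maxW}
 \max_{\ell\leq k\leq n}W_k=O\bigl(n^{1/q}\bigr)\quad\as
\end{equation}

With $\varepsilon_k\coloneqq\xi_k(\mu_{k-1})$ and $\delta_k\coloneqq\nabla G(\mu_k)-H\mu_k$, the recursion reads
\begin{equation}\label{eq:linearized}
 \mu_k=\mu_{k-1}-\gamma_k\bigl(\nabla G(\mu_{k-1})+\varepsilon_k\bigr)
 =(I_d-\gamma_kH)\mu_{k-1}-\gamma_k(\varepsilon_k+\delta_{k-1}).
\end{equation}
For $k\geq2\ell$, we split the noise as
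\begin{equation}\label{eq:split}
 \varepsilon_k=\xi_k(0)+D_k+R_k,
 \qquad D_k\coloneqq\xi_k(\mu_{k-\ell})-\xi_k(0),
 \qquad R_k\coloneqq\xi_k(\mu_{k-1})-\xi_k(\mu_{k-\ell}).
\end{equation}
Since $\nabla G(0)=0$, we have $\xi_k(0)=\nabla_\mu g(Z_k;0)$. The sequence $(\xi_k(0))_k$ is thus strictly stationary, centered, square-integrable and $(\ell-1)$-dependent, and its autocovariances are the matrices $\Gamma_j$.

\begin{lemma}\label{lem:noise}
For $k\geq2\ell$, the vectors $\xi_k(0)$ and $D_k$ have conditional mean zero given $\F_{k-\ell}$, and almost surely
\begin{equation}\label{eq:noise}
 \E\bigl[\norm{D_k}^2\mid\F_{k-\ell}\bigr]\leq C\min\bigl(1,\norm{\mu_{k-\ell}}^\theta\bigr),
 \qquad
 \E\bigl[\norm{R_k}\mid\F_{k-\ell}\bigr]\leq C(\gamma_kW_{k-\ell})^\theta.
\end{equation}
In particular, $\E[\norm{R_k}]\leq Ck^{-\theta\gamma}$.
\end{lemma}

\begin{proof}
Both $\mu_{k-\ell}$ and $W_{k-\ell}$ are $\F_{k-\ell}$-measurable, while $Z_k$ is independent of $\F_{k-\ell}$. This gives the centering. Together with \eqref{eq:holder-mean}, it also gives the bound on $D_k$, because centering does not increase a second moment.

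For $k-\ell<j<k$, each observation of $Z_j$ belongs to $Z_{k-\ell}$ or to $Z_k$, so $W_j\leq W_{k-\ell}W_k$. Also $\gamma_j\leq2\gamma_k$, since $j>k/2$. By \eqref{eq:envelope},
\[
 \norm{\mu_{k-1}-\mu_{k-\ell}}\leq\sum_{k-\ell<j<k}\gamma_jW_j\leq2\ell\gamma_kW_{k-\ell}W_k.
\]
The pointwise bound \eqref{eq:holder-point} with $p=1$ and the H\"older continuity of $\nabla G$ now yield
\[
 \norm{R_k}\leq C(\gamma_kW_{k-\ell})^\theta\,
 W_k^2\Bigl(\dist\bigl(\mu_{k-\ell},\aff(Z_k)\bigr)^{-\theta}+1\Bigr)\quad\as
\]
Taking the conditional expectation and applying Lemma~\ref{lem:height} at $u=\mu_{k-\ell}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\lambda>0$ be the smallest eigenvalue of $H$. Fix an integer $N\geq2\ell$ such that, for all $k>N$,
\begin{equation}\label{eq:N}
 \gamma_k\norm H_{\op}\leq1
 \qquad\text{and}\qquad
 (k-1)\lambda\gamma_k\geq4.
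\end{equation}
For such $k$, $\norm{I_d-\gamma_kH}_{\op}=1-\lambda\gamma_k$. From now on, sums and maxima over $k$ run over $N<k\leq n$ unless stated otherwise. We define
\[
 A_{n,k}\coloneqq\gamma_k\prod_{j=k+1}^n(I_d-\gamma_jH),
 \qquad y_n\coloneqq-\sum_kA_{n,k}\varepsilon_k,
 \qquad \rho_n\coloneqq\sqrt{\gamma_n\log n}.
\]
Thus $y_N=0$ and $y_n=(I_d-\gamma_nH)y_{n-1}-\gamma_n\varepsilon_n$ for $n>N$. Lemma~\ref{lem:weights} gives, for $0\leq a\leq1$,
\begin{equation}\label{eq:weights}
 \max_k\norm{A_{n,k}}_{\op}\leq\gamma_n,
 \qquad \sum_k\norm{A_{n,k}}_{\op}k^{-a}\leq Cn^{-a},
 \qquad \sum_k\norm{A_{n,k}}_{\op}^2\leq C\gamma_n.
\end{equation}

\begin{proof}[Proof of the almost sure rate of $(\mu_n)_n$]
We show that
\begin{equation}\label{eq:key}
 y_n=O(\rho_n)
 \qquad\text{and}\qquad
 \mu_n-y_n=O\bigl(\rho_n^{1+\alpha}\bigr)\quad\as
\end{equation}
These two bounds give $\mu_n=O(\rho_n)$ almost surely, which is the stated rate.

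\step{Bound on $y_n$}
Write $\varepsilon_k=b_k+M_k$, where $b_k\coloneqq\E[\varepsilon_k\mid\F_{k-\ell}]=\E[R_k\mid\F_{k-\ell}]$. By \eqref{eq:noise}, \eqref{eq:maxW} and \eqref{eq:exponents}, $b_k=O(k^{-\gamma/2})$ almost surely. Hence $\sum_kA_{n,k}b_k=O(n^{-\gamma/2})$ almost surely, by \eqref{eq:weights}.

Since $\norm{\varepsilon_k}\leq CW_k$, we have $\norm{b_k}\leq C$, $\norm{M_k}\leq CW_k$ and $\E[\norm{M_k}^2\mid\F_{k-\ell}]\leq C$. Fix a unit vector $v$ and a residue class $J$ modulo $\ell$, and set
\[
 x_{n,k}\coloneqq\frac{\log n}{\rho_n}\scal v{A_{n,k}M_k},
 \qquad
 \Omega_n\coloneqq\Bigl\{\max_kx_{n,k}\leq1\Bigr\}.
\]
By \eqref{eq:weights} and \eqref{eq:maxW}, $\max_k|x_{n,k}|=O(\rho_nn^{1/q})$ almost surely. This tends to zero because $1/q<\gamma/2$, so almost surely $\Omega_n$ occurs for all large $n$.

The inequality $e^x\ind_{\{x\leq1\}}\leq1+x+x^2$ holds for every real $x$. As $\E[x_{n,k}\mid\F_{k-\ell}]=0$, it gives
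\[
 \E\bigl[e^{x_{n,k}}\ind_{\{x_{n,k}\leq1\}}\mid\F_{k-\ell}\bigr]
 \leq\exp\Bigl(C\frac{\log n}{\gamma_n}\norm{A_{n,k}}_{\op}^2\Bigr).
\]
If $j<k$ both lie in $J$, then $x_{n,j}$ is $\F_{k-\ell}$-measurable. We can therefore apply this bound to the indices of $J$ in decreasing order. With \eqref{eq:weights}, we obtain a constant $C_1$ such that $\E[\ind_{\Omega_n}\exp(\sum_{k\in J}x_{n,k})]\leq n^{C_1}$. By Markov's inequality,
\[
 \Prob\Bigl[\Omega_n\cap\Bigl\{\sum_{k\in J}x_{n,k}>(C_1+2)\log n\Bigr\}\Bigr]\leq n^{-2}.
\]
The Borel--Cantelli lemma shows that, almost surely, $\sum_{k\in J}\scal v{A_{n,k}M_k}\leq(C_1+2)\rho_n$ for all large $n$. Letting $v$ run over the coordinate vectors and their opposites, and adding the $\ell$ classes, proves the first part of \eqref{eq:key}.

\step{Convergence of $w_n\coloneqq\mu_n-y_n$ to zero}
The rest of the argument is deterministic. Fix an outcome for which $y_n=O(\rho_n)$. Subtracting the recursion for $y_n$ from \eqref{eq:linearized} cancels the noise:
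\begin{equation}\label{eq:w}
 w_n=w_{n-1}-\gamma_n\bigl(\nabla G(w_{n-1}+y_{n-1})-Hy_{n-1}\bigr)
 =(I_d-\gamma_nH)w_{n-1}-\gamma_n\delta_{n-1}.
\end{equation}
Since $\nabla G$ is uniformly continuous and $y_n\to0$, the first equality has the form $w_n=w_{n-1}-\gamma_n(\nabla G(w_{n-1})+o(1))$.

Let $\eta>0$ and $\kappa\coloneqq\min_{\norm u=\eta}(G(u)-G(0))/\eta>0$. For $\norm u\geq\eta$, convexity gives $\scal{\nabla G(u)}u\geq G(u)-G(0)\geq\kappa\norm u$. Recall that $\nabla G$ is bounded. For all large $n$, if $\norm{w_{n-1}}\geq\eta$, then
\[
 \norm{w_n}^2\leq\norm{w_{n-1}}^2-2\gamma_n(\kappa-o(1))\norm{w_{n-1}}+O(\gamma_n^2)
 \leq\norm{w_{n-1}}^2-\kappa\eta\gamma_n,
\]
and if $\norm{w_{n-1}}<\eta$, then $\norm{w_n}<2\eta$. As $\sum_n\gamma_n=\infty$, the second case occurs for some large $n$, and from then on $\norm{w_n}$ stays below $2\eta$. Since $\eta$ is arbitrary, $w_n\to0$, and so $\mu_n\to0$.

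\step{Rate of $w_n$}
For large $n$, Assumption~\ref{ass:taylor} now gives
\[
 \norm{\delta_{n-1}}\leq2C_\alpha\bigl(\norm{w_{n-1}}^{1+\alpha}+\norm{y_{n-1}}^{1+\alpha}\bigr)
 \leq\frac\lambda2\norm{w_{n-1}}+B\rho_n^{1+\alpha},
\]
where $B<\infty$ depends on the outcome. Put $z_n\coloneqq\norm{w_n}/\rho_n^{1+\alpha}$, and note that $\rho_{n-1}/\rho_n=1+O(1/n)=1+o(\gamma_n)$. The second equality in \eqref{eq:w} yields, for large $n$,
\[
 z_n\leq\Bigl(1-\frac{\lambda\gamma_n}4\Bigr)z_{n-1}+B\gamma_n\leq\max\Bigl(z_{n-1},\frac{4B}\lambda\Bigr).
\]
Hence $(z_n)_n$ is bounded, which is the second part of \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of the assertions for the average]
Assume that $\gamma(1+\alpha)>1$. Dividing \eqref{eq:linearized} by $\gamma_k$, summing and using \eqref{eq:split}, we get
\begin{equation}\label{eq:average}
 H\sum_k\mu_{k-1}=-\sum_k\xi_k(0)+\sum_k\frac{\mu_{k-1}-\mu_k}{\gamma_k}-\sum_k(D_k+R_k+\delta_{k-1}).
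\end{equation}

\step{Negligible terms}
Since $\mu_k=O(\rho_k)$ and $\gamma_{k+1}^{-1}-\gamma_k^{-1}=O(k^{\gamma-1})$, the second sum on the right equals
\[
 \frac{\mu_N}{\gamma_{N+1}}-\frac{\mu_n}{\gamma_n}+\sum_{k=N+1}^{n-1}\Bigl(\frac1{\gamma_{k+1}}-\frac1{\gamma_k}\Bigr)\mu_k
 =O\bigl(n^{\gamma/2}\sqrt{\log n}\bigr)=o(\sqrt n)\quad\as
\]
Next, each of the three series
\[
 \sum_{k=N+1}^\infty\frac{R_k}{\sqrt k},
 \qquad\sum_{k=N+1}^\infty\frac{\delta_{k-1}}{\sqrt k},
 \qquad\sum_{k=N+1}^\infty\frac{D_k}{\sqrt k}
\]
converges almost surely. The first converges absolutely because $\E[\norm{R_k}]\leq Ck^{-\theta\gamma}$ and $\theta\gamma>1/2$. The second converges absolutely because $\delta_k=O(\rho_k^{1+\alpha})$ and $\gamma(1+\alpha)>1$. Along each residue class modulo $\ell$, the partial sums of the third form a square-integrable martingale. By \eqref{eq:noise}, its conditional variances add up to at most $C\sum_{k>N}k^{-1}\norm{\mu_{k-\ell}}^\theta$, which is almost surely finite since $\mu_k=O(\rho_k)$. Proposition~\ref{prop:classical}(i) gives its convergence. By Proposition~\ref{prop:classical}(ii), the last sum in \eqref{eq:average} is $o(\sqrt n)$ almost surely.

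\step{Rate and limit distribution}
We have $\sum_k\mu_{k-1}=(n-\ell+1)\bar\mu_n+O(1)$ almost surely, and therefore
\[
 (n-\ell+1)\bar\mu_n=-H^{-1}\sum_k\xi_k(0)+o(\sqrt n)\quad\as
\]
Within one residue class modulo $\ell$, the windows are disjoint, so the vectors $\xi_k(0)$ are independent and identically distributed. Proposition~\ref{prop:classical}(iii), applied to each class, gives the almost sure rate. Proposition~\ref{prop:classical}(iv) and Slutsky's theorem give the limit $\mathcal N_d(0,H^{-1}\Sigma H^{-1})$.
\end{proof}

\begin{proof}[Proof of the asymptotic normality of $(\mu_n)_n$]
This part does not use the condition $\gamma(1+\alpha)>1$. As $\rho_n^{1+\alpha}=o(\sqrt{\gamma_n})$, equations \eqref{eq:key} and \eqref{eq:split} give
\[
 \mu_n=-\sum_kA_{n,k}\xi_k(0)-\sum_kA_{n,k}R_k-\sum_kA_{n,k}D_k+o(\sqrt{\gamma_n})\quad\as
\]
By Lemma~\ref{lem:noise} and \eqref{eq:weights}, the sum containing $R_k$ has $L^1$ norm at most $Cn^{-\theta\gamma}=o(\sqrt{\gamma_n})$. The vectors $D_k$ are orthogonal within each residue class modulo $\ell$, so \eqref{eq:L2} and \eqref{eq:weights} give
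\[
 \E\Bigl[\Bigl\lVert\sum_kA_{n,k}D_k\Bigr\rVert^2\Bigr]
 \leq\ell\gamma_n\sum_k\norm{A_{n,k}}_{\op}\E\bigl[\norm{D_k}^2\bigr]=o(\gamma_n).
\]
For the last equality, $\E[\norm{D_k}^2]\to0$ by \eqref{eq:noise} and bounded convergence, while the weights $\norm{A_{n,k}}_{\op}$ have bounded sums and tend to zero uniformly in $k$. Lemma~\ref{lem:clt} and Slutsky's theorem complete the proof.
\end{proof}

\section{Geometric estimates}\label{sec:geometry}

This appendix uses only Assumption~\ref{ass:density} and a fixed $\theta\in(0,1)$. The function $W$ is that of Appendix~\ref{sec:proofs}, and $0^{-\theta}\coloneqq\infty$.

The number $\ell!\,L(\bx)$ is the norm of $(x_1-x_\ell)\wedge\cdots\wedge(x_{\ell-1}-x_\ell)$. When this exterior product is expanded, the terms containing $x_\ell$ more than once vanish. Hence $\ell!\,L(\bx)\leq\sum_j\prod_{i\neq j}\norm{x_i}$, and
\begin{equation}\label{eq:envelope}
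 \norm{\nabla_\mu g(\bx;u)}\leq L(\bx)\leq\frac{W(\bx)}{\ell!}.
\end{equation}
Repeated use of the base--height formula, that is, Gram--Schmidt orthogonalization of the vectors $x_i-u$, gives
\begin{equation}\label{eq:gram-schmidt}
 \ell!\,g(\bx;u)=\prod_{i=1}^\ell\dist\bigl(x_i,\aff(u,x_1,\ldots,x_{i-1})\bigr).
\end{equation}

\begin{lemma}\label{lem:height}
The constant $K$ in \eqref{eq:hyperplane} is finite, and for every $u\in\R^d$,
\[
 \E\bigl[W(\bX)^2\dist(u,\aff(\bX))^{-\theta}\bigr]\leq K^\ell.
\]
\end{lemma}

\begin{proof}
Let $E$ be an affine subspace of dimension at most $d-1$. In a suitable orthonormal basis, the first coordinate has a constant value $s$ on $E$. Therefore, for every $r>0$,
\[
 \int_{\norm x\leq r}\dist(x,E)^{-\theta}\,dx\leq(2r)^{d-1}\int_{-r}^r|t-s|^{-\theta}\,dt\leq Cr^{d-\theta},
\]
with $C$ independent of $E$. Summing over the shells $2^j\leq1+\norm x<2^{j+1}$ gives
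\[
 K\leq C\sum_{j\geq0}2^{j(2+\theta-d-\nu)}2^{j(d-\theta)}=C\sum_{j\geq0}2^{j(2-\nu)}<\infty.
\]

Now let $E_i\coloneqq\aff(u,X_1,\ldots,X_{i-1})$ for $1\leq i\leq\ell$. This subspace has dimension at most $d-1$ and is independent of $X_i$. Since $K<\infty$, almost surely $X_i\notin E_i$ for every $i$, so that $g(\bX;u)>0$. By \eqref{eq:base-height}, \eqref{eq:envelope} and \eqref{eq:gram-schmidt}, $\dist(u,\aff(\bX))\geq W(\bX)^{-1}\prod_i\dist(X_i,E_i)$. Consequently,
\[
 W(\bX)^2\dist(u,\aff(\bX))^{-\theta}\leq\prod_{i=1}^\ell(1+\norm{X_i})^{2+\theta}\dist(X_i,E_i)^{-\theta}\quad\as
\]
We integrate over $X_\ell$, then over $X_{\ell-1}$, and so on. Each integration contributes a factor of at most $K$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $p\in\{1,2\}$ and $u,v\in\R^d$. For every $\bx$ with $u\notin\aff(\bx)$,
\begin{equation}\label{eq:holder-point}
 \norm{\nabla_\mu g(\bx;v)-\nabla_\mu g(\bx;u)}^p\leq4W(\bx)^p\dist(u,\aff(\bx))^{-\theta}\norm{v-u}^\theta.
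\end{equation}
Moreover,
\begin{equation}\label{eq:holder-mean}
 \E\bigl[\norm{\nabla_\mu g(\bX;v)-\nabla_\mu g(\bX;u)}^p\bigr]\leq C\min\bigl(1,\norm{v-u}^\theta\bigr).
\end{equation}
The function $G$ is finite, convex and differentiable. Its gradient $\nabla G(u)=\E[\nabla_\mu g(\bX;u)]$ is bounded and $\theta$-H\"older continuous on $\R^d$.
\end{lemma}

\begin{proof}
For $a\neq0$ and any $b$, we have $\norm{\sgn(b)-\sgn(a)}\leq2\min(1,\norm{b-a}/\norm a)$, as is seen by adding and subtracting $b/\norm a$. Take $a=u-\pi_{\bx}(u)$ and $b=v-\pi_{\bx}(v)$. Then $\norm a=\dist(u,\aff(\bx))$, and $\norm{b-a}\leq\norm{v-u}$ because $b-a$ is an orthogonal projection of $v-u$. Since $\min(1,t)^p\leq t^\theta$ for $t\geq0$, \eqref{eq:gradient} and \eqref{eq:envelope} give \eqref{eq:holder-point}. Lemma~\ref{lem:height} and $\E[W(\bX)^2]<\infty$ then give \eqref{eq:holder-mean}.

By \eqref{eq:gram-schmidt}, $g(\bx;u)\leq\prod_i\norm{x_i-u}$, so the convex function $G$ is finite. The vector $\varphi(u)\coloneqq\E[\nabla_\mu g(\bX;u)]$ is a subgradient of $G$ at $u$. The map $\varphi$ is bounded by \eqref{eq:envelope} and $\theta$-H\"older continuous by \eqref{eq:holder-mean}. The subgradient inequalities at $u$ and $v$ give
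\[
 0\leq G(v)-G(u)-\scal{\varphi(u)}{v-u}\leq\scal{\varphi(v)-\varphi(u)}{v-u}\leq C\norm{v-u}^{1+\theta}.
\]
Thus $G$ is differentiable and $\nabla G=\varphi$.
\end{proof}

\section{Probabilistic and matrix estimates}\label{sec:tools}

\subsection{Classical results}

\begin{proposition}\label{prop:classical}
The following hold for sequences with values in $\R^d$.
\begin{enumerate}[label=(\roman*),itemsep=0.2em]
\item A square-integrable martingale $(S_j,\mathcal G_j)_j$ such that $\sum_j\E[\norm{S_j-S_{j-1}}^2\mid\mathcal G_{j-1}]<\infty$ almost surely converges almost surely \citep[Theorem~1.3.15]{Duflo1997}.
\item If $\sum_{j\geq1}a_j/\sqrt j$ converges, then $\sum_{j\leq n}a_j=o(\sqrt n)$ (Kronecker's lemma).
\item If the $Y_j$ are independent, identically distributed, centered and square-integrable, then $\sum_{j\leq n}Y_j=O(\sqrt{n\log\log n})$ almost surely \citep{HW1941}.
\item Let $(Y_j)_{j\geq1}$ be strictly stationary, centered, square-integrable and $m$-dependent, and let $\Lambda_j\coloneqq\E[Y_1Y_{1+j}^\top]$. Then $n^{-1/2}\sum_{j\leq n}Y_j$ converges in law to the centered Gaussian distribution with covariance $\Lambda_0+\sum_{j=1}^m(\Lambda_j+\Lambda_j^\top)$ (\citealp{Diananda1955}; \citealp[Proposition~2.1.7]{Duflo1997}).
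\end{enumerate}
\end{proposition}

We also record a second-moment bound. Suppose that the $U_k$ are square-integrable and that $\E[U_jU_k^\top]=0$ for distinct $j,k$ congruent modulo $\ell$. Applying the Cauchy--Schwarz inequality to the $\ell$ residue classes gives, for deterministic matrices $B_k$,
\begin{equation}\label{eq:L2}
 \E\Bigl[\Bigl\lVert\sum_kB_kU_k\Bigr\rVert^2\Bigr]\leq\ell\sum_k\norm{B_k}_{\op}^2\E\bigl[\norm{U_k}^2\bigr].
\end{equation}

\subsection{Weighted sums}

We keep the notation of Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:weights}
For $N<k\leq n$,
\begin{equation}\label{eq:A}
 \norm{A_{n,k}}_{\op}\leq\frac kn\,\gamma_n\,e^{-\lambda(n-k)\gamma_n/2}.
\end{equation}
In particular, \eqref{eq:weights} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:N},
\[
 \frac{n\norm{A_{n,k}}_{\op}}{k\gamma_n}
 \leq\prod_{j=k+1}^n\Bigl(\frac j{j-1}\Bigr)^{1+\gamma}(1-\lambda\gamma_j)
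 \leq\exp\Bigl(\sum_{j=k+1}^n\Bigl(\frac2{j-1}-\lambda\gamma_j\Bigr)\Bigr)
 \leq\exp\Bigl(-\frac\lambda2\sum_{j=k+1}^n\gamma_j\Bigr),
\]
and $\gamma_j\geq\gamma_n$ in the last sum. This proves \eqref{eq:A} and the first bound in \eqref{eq:weights}. The second bound follows because $(k/n)k^{-a}\leq n^{-a}$ for $a\leq1$ and $\gamma_n\sum_{j\geq0}e^{-\lambda j\gamma_n/2}\leq C$. The third follows from the first two, with $a=0$.
\end{proof}

In the next lemma, we replace the weights by a step function, as in the usual construction of the Wiener integral.

\begin{lemma}\label{lem:clt}
The vector $T_n\coloneqq\gamma_n^{-1/2}\sum_kA_{n,k}\xi_k(0)$ converges in law to $\mathcal N_d(0,V_H)$.
\end{lemma}

\begin{proof}
For $t\geq0$ and $j=\lfloor t/\gamma_n\rfloor$, set $F_n(t)\coloneqq\gamma_n^{-1}A_{n,n-j}$ if $j<n-N$, and $F_n(t)\coloneqq0$ otherwise. For a matrix-valued function $F$ on $[0,\infty)$, set
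\[
 S_n(F)\coloneqq\sqrt{\gamma_n}\sum_{0\leq j<n-N}F(j\gamma_n)\,\xi_{n-j}(0).
\]
Then $T_n=S_n(F_n)$. For fixed $t$, we have $j=o(n)$, so $\gamma_i/\gamma_n\to1$ uniformly for $n-j\leq i\leq n$, and $\sum_{i=n-j+1}^n\gamma_i\to t$. Diagonalizing $H$ shows that $F_n(t)\to e^{-tH}$. Moreover, $\norm{F_n(t)}_{\op}\leq Ce^{-\lambda t/2}$ by \eqref{eq:A}.

\step{Step functions}
Let $0=t_0<\cdots<t_m$, and let $\Phi$ equal a constant matrix $B_i$ on each interval $[t_{i-1},t_i)$ and vanish on $[t_m,\infty)$. For large $n$, $S_n(\Phi)=\sum_{i=1}^mB_i\sqrt{\gamma_n}\,Q_{n,i}$, where the $Q_{n,i}$ are sums of $\xi_k(0)$ over disjoint intervals of lengths $(t_i-t_{i-1})/\gamma_n+O(1)$. Deleting the last $\ell-1$ indices of each interval makes these sums independent and changes $S_n(\Phi)$ by $O(\sqrt{\gamma_n})$ in $L^2$. By stationarity and Proposition~\ref{prop:classical}(iv),
\[
 S_n(\Phi)\law\mathcal N_d(0,V_\Phi),
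 \qquad V_\Phi\coloneqq\int_0^\infty\Phi(t)\Sigma\Phi(t)^\top dt.
\]

\step{Approximation}
By \eqref{eq:L2} and dominated convergence,
\begin{align*}
 \E\bigl[\norm{T_n-S_n(\Phi)}^2\bigr]
 &\leq C\int_0^\infty\norm{F_n(t)-\Phi(\gamma_n\lfloor t/\gamma_n\rfloor)}_{\op}^2dt\\
 &\xrightarrow[n\to\infty]{}C\int_0^\infty\norm{e^{-tH}-\Phi(t)}_{\op}^2dt\eqqcolon\Delta(\Phi),
\end{align*}
where $C$ does not depend on $\Phi$. Hence, for every $v\in\R^d$,
\[
 \limsup_{n\to\infty}\Bigl|\E\bigl[e^{\mathrm i\scal v{T_n}}\bigr]-e^{-v^\top V_\Phi v/2}\Bigr|\leq\norm v\sqrt{\Delta(\Phi)}.
\]
Let $\Phi$ tend to $t\mapsto e^{-tH}$ in $L^2(0,\infty)$. Then $\Delta(\Phi)\to0$ and $V_\Phi\to V_H$, so the characteristic function of $T_n$ converges to that of $\mathcal N_d(0,V_H)$.
\end{proof}

\end{document}
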